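\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newcommand{\ntname}{}
\newtheorem*{nt}{\ntname}
\newenvironment{named}[1]{\renewcommand{\ntname}{#1}\begin{nt}}{\end{nt}}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dfc}{def}

\title{Subcubic lists for shortest descriptions in short time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many candidates must a fast algorithm print before it can be sure that one
of them is an almost shortest description of its input? With unlimited time the
answer for $n$-bit inputs is $\Theta(n^2)$. In polynomial time, Teutsch achieved
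$O(n^{7+\eps})$ and Zimand $O(n^{6+\eps})$. We give a deterministic
polynomial-time algorithm that prints $O(n^{3-\delta})$ candidates, for an
absolute constant $\delta>0$, one of which is optimal up to an additive
constant. The proof builds explicit dispersers of subquadratic degree from a
compression procedure that uses logarithmically many random bits and wastes only
polylogarithmically many output bits. We also obtain sharper forms of the
Explicit Online Matching Theorem and of Muchnik's Conditional Complexity
Theorem. Whether quadratic lists can be computed in polynomial time remains open.
\end{abstract}

\section{The price of speed}

No algorithm finds a shortest description for every binary string, but an
algorithm that is allowed several attempts can come very close. Bauwens,
Makhlin, Vereshchagin, and Zimand \cite{BMVZ} showed that from an $n$-bit string
$x$ one can compute $n^2$ programs, one of which prints $x$ and is only $O(1)$
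bits longer than necessary. They also showed that quadratically many programs
are needed. Their algorithm is extremely slow. Teutsch \cite{Teu} gave a
polynomial-time algorithm with a list of size $O(n^{7+\eps})$, and Zimand
\cite{Zim} shortened the list to $O(n^{6+\eps})$.

We prove that polynomial time suffices for a list of size $O(n^{3-\delta})$,
where $\delta>0$ is an absolute constant (Corollary~\ref{cor:main}). The
overhead is still $O(1)$ bits, and no unproved hypothesis is used.

Here is why the exponent $3$ is a natural obstacle. Read $x$ from the left until
the part already read nearly determines the rest. The last few bits before this
point are unpredictable, so they can supply the seed for hashing the earlier
bits. A separate short hash pins down the unread part. This plan involves three
guesses, each with about $n$ values: the complexity of $x$, the stopping point,
and the seed of the short hash. We locate the stopping point only to within a
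window of $w=n^{\gamma}$ bits, which saves a factor of $w$. Our Compression
Theorem then removes the resulting waste using $O(\log w)$ random bits. It
succeeds often enough that it can reuse the bits already spent on the short hash.

Sections~\ref{sec:conv} and~\ref{sec:prior} fix notation and review earlier
work. Section~\ref{sec:tools} puts known pseudorandom objects into the form we
need, and Section~\ref{sec:compress} proves the Compression Theorem. The graphs
and the lists appear in Section~\ref{sec:eom}. The last section discusses what
we have not been able to prove.

\section{Conventions for complexity and seeded graphs}\label{sec:conv}

Fix a \emph{standard} machine $U$. This means that every machine $V$ has a
polynomial-time translation $t$ with $|t(p)|\le |p|+O(1)$ and
$U(t(p),y)=V(p,y)$. We write $C(x\mid y)=\min\{|p| : U(p,y)=x\}$, and we omit
$y$ when it is empty. The \emph{deficiency} of $z$ given $c$ is
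\[
\dfc(z\mid c)=|z|-C(z\mid c).
\]
Logarithms are binary, and juxtaposition of strings denotes concatenation.

Most statements below have a size parameter, called $n$, $w$ or $N$. This
parameter is assumed to be large, and all integers and string lengths are at
most polynomial in it. The one exception is the \emph{context} $c$, an arbitrary
string on which no hidden constant depends. We use three standard facts
\cite{LV}, often without comment.
\begin{itemize}
\item[(F1)] $C(x,y\mid c)=C(x\mid c)+C(y\mid x,c)\pm O(\log n)$. Hence, if $y$
is computable from $x$ and $O(\log n)$ further bits, then
$C(x\mid y,c)=C(x\mid c)-C(y\mid c)\pm O(\log n)$.
\item[(F2)] Fewer than $2^{t+1}$ strings have $C(x\mid c)\le t$. Conversely, if
a set of size at most $2^t$ can be enumerated from $c$ and $O(\log n)$ further
bits, then its members have $C(x\mid c)\le t+O(\log n)$.
\item[(F3)] If $z=z_1z_2z_3$, then
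$\dfc(z_2\mid z_1,c)\le\dfc(z\mid c)+O(\log n)$.
\end{itemize}

We view a function $\Gamma\colon\zo^N\times\zo^d\to\zo^m$ as a bipartite graph
of left degree $2^d$, and we call its second argument the \emph{seed}. It is
\emph{explicit} if it is computable in time $\poly(N,d)$. A graph whose degree
is polynomial in the length of its left vertices is \emph{explicit} if all
neighbors of $x$ can be listed in time $\poly(|x|)$. Arithmetic in fields of
characteristic two is available in deterministic polynomial time \cite{Sho}.

\begin{definition}
The graph $\Gamma$ is \emph{$(K,\eta)$-lossless} if every set $B$ of at most $K$
left vertices has at least $(1-\eta)2^d|B|$ neighbors. It is an
\emph{$(h,\eta)$-extractor} if, for every set $B$ of at least $2^h$ left
vertices, a random edge leaving $B$ has an endpoint within statistical distance
$\eta$ of uniform.
\end{definition}

The error $\eta$ is always a power of two. We may pad the output of a lossless
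graph and truncate the output of an extractor.

\section{Prior and related results}\label{sec:prior}

Short lists grew out of the observation, due to Buhrman, Fortnow, and Laplante
\cite{BFL} and to Muchnik \cite{Muc}, that a hash value can serve as a
description. Muchnik proved that for all $x$ and $y$ there is a string $p$ of
length $C(x\mid y)$ for which both $C(x\mid p,y)$ and $C(p\mid x)$ are
$O(\log|x|)$. Musatov, Romashchenko, and Shen \cite{MRS} recast his argument as
online matching in a bipartite graph. The following bounds all come from this
point of view.

\begin{theorem}[\cite{BMVZ,Teu,Zim}]\label{thm:prior}
Consider functions that map each string $x$ to a list containing a description
of $x$ of length $C(x)+O(1)$. Some computable such function has lists of size
$|x|^2$, and every computable one has lists of size $\Omega(|x|^2)$ infinitely
often. For each $\eps>0$, some polynomial-time one has lists of size
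$O(|x|^{6+\eps})$.
\end{theorem}

Bauwens and Zimand \cite{BZ14} obtained randomized lists of linear size, with
overhead $O(\log^2 n)$ in polynomial time. More recently \cite{BZ22} they
reported explicit graphs with $2^n$ left vertices, $(1+\eps)K$ right vertices,
and degree $\widetilde O(n^2)$, in which no set of at most $K$ vertices shrinks.
The construction is deferred to a companion paper that we have not seen. One
such graph for each possible complexity amounts to $\widetilde O(n^3)$
candidates, so we regard cubic size, rather than $n^{6+\eps}$, as the bound to
beat. Our graphs have degree $O(n^{2-\delta})$. They expand sets of one
prescribed size, which is all that lists require.

We borrow many ideas from the theory of extractors. Drawing a seed for one part
of a source from a later part goes back to Nisan and Zuckerman \cite{NZ}.
Guessing where to cut is due to Ta-Shma \cite{TS}, and it underlies the
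disperser of Ta-Shma, Umans, and Zuckerman \cite{TUZ} used in \cite{Teu,Zim}.
Repeated extraction is due to Wigderson and Zuckerman \cite{WZ}. The dichotomy
``either we have condensed or we have found a block source'' comes from
Reingold, Shaltiel, and Wigderson \cite{RSW}; see also \cite{LRVW}. The lemmas
of Section~\ref{sec:tools} are variants of known results, credited there. What
we believe to be new is the Compression Theorem and its use in the Expander
Lemma. For comparison, the best explicit extractors with logarithmic seed that
we know of lose a $1/\poly(\log n)$ fraction of the entropy \cite{DKSS}. The
Compression Theorem loses only $\poly(\log n)$ bits, but succeeds only with
probability $n^{-\eps}$.

\section{Randomness extraction tools}\label{sec:tools}

We take three results as black boxes.

\begin{theorem}[Guruswami, Umans, Vadhan \cite{GUV}]\label{thm:guv}
Let $1\le h\le N$ and $0<\eta\le1/2$.
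\begin{itemize}
\item[(a)] For each constant $\alpha>0$ there is an explicit
$(2^h,\eta)$-lossless graph $\Gamma$ on $\zo^N$ with
$d\le(1+1/\alpha)\log(Nh/\eta)+O(1)$ and $m\le(1+\alpha)h+2d+1$.
\item[(b)] There is an explicit $(h,\eta)$-extractor $E$ on $\zo^N$ with
$d=O(\log(N/\eta))$ and $m=\lfloor h/2\rfloor$.
\end{itemize}
\end{theorem}

\begin{theorem}[Capalbo, Reingold, Vadhan, Wigderson {\cite[Section~7]{CRVW}}]
\label{thm:crvw}
There is a constant $c_0\ge1$ such that for all $m\le N$ and $0<\eta\le1/2$
there is an explicit graph $\Lambda\colon\zo^N\times\zo^d\to\zo^m$, with
$d=O(\log^3((N-m+2)/\eta))$, that is $(\eta2^{m-d}/c_0,\eta)$-lossless.
\end{theorem}

\begin{theorem}[Incidence bounds]\label{thm:inc}
Let $q=2^p$, and let $\mathcal I$ count the incidences between at most $M$
points and at most $M$ lines in $\F_q^2$.
\begin{itemize}
\item[(a)] $\mathcal I\le2M^{3/2}$, and $\mathcal I\le M^2/q+q^{1/2}M$.
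\item[(b)] There is an absolute constant $0<\alpha_0\le1/2$ such that
$\mathcal I=O(M^{3/2-\alpha_0})$ whenever $p$ is prime and $M\le q^{1.9}$.
\end{itemize}
\end{theorem}

The first bound in (a) is elementary and the second is due to Vinh \cite{Vin}.
Part (b) is the theorem of \cite{BKT,BGK}, in the form used by Zuckerman
\cite{Zuc}.

The next two lemmas translate these graphs into the language of complexity, in
the manner of \cite{BFL,Muc}. Each shows that bad seeds are rare and
compressible. Thus a seed may either be drawn at random or be taken from a
string of small deficiency.

\begin{named}{Hashing Lemma}
Let $\Gamma$ be a $(2^{h+1},\eta)$-lossless graph from Theorem~\ref{thm:guv}
or~\ref{thm:crvw}. For each context $c$ there is a map $\pi_c$ from right
vertices to left vertices, not necessarily computable, with the following
property. For every left vertex $v$ with $C(v\mid c)\le h$, all seeds $s$
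outside a set of \emph{bad} seeds satisfy
\[
\pi_c(\Gamma(v,s))=v\qquad\text{and}\qquad C(v\mid\Gamma(v,s),c)=O(\log n).
\]
The bad seeds have density at most $4\eta$, and each has
$\dfc(s\mid v,c)\ge\log(1/\eta)-O(\log n)$.
\end{named}

\begin{proof}
Let $B_0$ consist of the left vertices of complexity at most $h$ given $c$. Say
that $s$ \emph{clashes} for $v$ in $B_j$ if $\Gamma(v,s)$ is adjacent to another
member of $B_j$. Let $B_{j+1}$ consist of those $v\in B_j$ for which more than
$4\eta2^d$ seeds clash. By losslessness, at most $2\eta2^d|B_j|$ edges leaving
$B_j$ share their endpoint with another such edge. Hence
$|B_{j+1}|\le|B_j|/2$, and $B_{h+1}$ is empty. Each $B_j$ can be enumerated from
$c$ and $O(\log n)$ bits.

Let $\pi_c(r)$ be a neighbor of $r$ in the last $B_j$ that contains one, and let
it be arbitrary if there is none. For $v\in B_j\setminus B_{j+1}$, call $s$ bad
if it clashes for $v$ in $B_j$. If $s$ is not bad, then $v$ is the only neighbor
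of $\Gamma(v,s)$ in $B_j$, which gives both displayed claims. The bad seeds can
be enumerated from $v$, $c$ and $O(\log n)$ bits, so (F2) bounds their
complexity.
\end{proof}

\begin{named}{Extractor Lemma}
Let $E$ be the $(h,2^{-\lambda})$-extractor of Theorem~\ref{thm:guv}, possibly
truncated, and suppose $C(v\mid c)\ge h+\log^2n$. Call $s$ \emph{bad} if
$\dfc(E(v,s)\mid c)>\lambda$. The bad seeds have density at most
$2^{1-\lambda}$, and each has $\dfc(s\mid v,c)\ge\lambda-O(\log n)$.
\end{named}

\begin{proof}
The set $T$ of outputs with deficiency above $\lambda$ is enumerable and has
density below $2^{-\lambda}$. The left vertices that send more than a
$2^{1-\lambda}$ fraction of their edges into $T$ therefore form an enumerable
set of size below $2^h$. By (F2), $v$ is not one of them. The bad seeds for $v$
are enumerable too, and (F2) applies again.
\end{proof}

Our third tool moves the deficiency of a long string into a short suffix. The
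idea is from \cite{GW,RVW,CRVW}. To \emph{split $z$ at scale $\Delta$} is to
write $z=z_1z_2$ with $|z_2|=\min\{|z|,10\Delta\}$. Regard
$e\in\zo^{4\Delta}$ as a pair $(e_1,e_2)$ of elements of $\F_{2^{2\Delta}}$. Let
$\xi(e)$ be the string of length $|z_1|$ whose $j$th bit is the binary inner
product of $e_1^{\,j-1}$ and $e_2$. For random $e$, every nonempty parity of
$\xi(e)$ has bias at most $|z_1|2^{-2\Delta}$ \cite{AGHP}. The \emph{fold of $z$
along $e$} is
\[
y=z_1\oplus\xi(e).
\]
We always compute $e$ from $z_2$ and a seed, so $y$, $z_2$ and that seed
determine $z$. If $z_1$ is empty, then so is $y$, and we do not compute $e$.

\begin{named}{Folding Lemma}
Let $\Delta\ge\log^3n$ and $\dfc(z\mid c)\le\Delta$. Split $z$ at scale $\Delta$
and suppose that $z_1$ is nonempty. Then $C(z_2\mid z_1,c)\ge8\Delta+\log^2n$.
If $\dfc(e\mid z_1,c)\le\lambda$, where $0\le\lambda\le\Delta$, then the fold
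satisfies $\dfc(y\mid c)\le\lambda+O(\log n)$.
\end{named}

\begin{proof}
The first claim follows from (F3). Put $N=|z_1|$ and
$\lambda'=\lceil\lambda+K\log n\rceil\le2\Delta$ for a large constant $K$. Let
$T$ consist of the $N$-bit strings with deficiency above $\lambda'$ given $c$,
and let $p(v)=\Pr_e[v\oplus\xi(e)\in T]$. The mean of $p$ is below
$2^{-\lambda'}$. By Parseval's identity its variance is at most
$N^22^{-4\Delta-\lambda'}$. By Chebyshev's inequality, the enumerable set of $v$
with $p(v)>2^{1-\lambda'}$ has density at most $N^22^{-2\Delta}$. Its members
have deficiency at least $2\Delta-O(\log n)$, so by (F3) it does not contain
$z_1$. Consequently every $e$ with $z_1\oplus\xi(e)\in T$ has
$\dfc(e\mid z_1,c)\ge\lambda'-O(\log n)$, and this exceeds $\lambda$ when $K$ is
large.
\end{proof}

The remaining tools work with seeds of constant length, as in \cite{BKSSW,Raz}.
We begin by iterating Zuckerman's point--line condenser \cite{Zuc}.

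\begin{named}{Row Lemma}
There is an absolute integer $\beta$ with the following property. For integers
$H\ge2$ and $N\ge H^\beta$, one can compute from $z\in\zo^N$, in time
$\poly(N)$, at most $H^\beta$ \emph{rows} of a common length
$m\in[N/H^\beta,N/H]$ such that, for every $c$, some row $u$ satisfies
\[
C(u\mid c)\ge m\cdot\min\Bigl\{1-\frac1H,\ \frac{H\cdot C(z\mid c)}N\Bigr\}
-O(\log H\log N).
\]
\end{named}

\begin{proof}
In one round, pad $z$ to $3p$ bits and read it as $(z_1,z_2,z_3)\in\F_q^3$,
where $q=2^p$. Replace it by two strings of $2p$ bits: the line $Y=z_1X+z_3$ and
the point $(z_2,z_1z_2+z_3)$. Let $t$ be the larger of their complexities given
$c$. The incident pair determines $z$, so
$C(z\mid c)\le\log\mathcal I+O(\log N)$, where $\mathcal I$ counts incidences
among points and lines of complexity at most $t$. We apply
Theorem~\ref{thm:inc} with $M=2^{t+1}$. Write $\rho=C(z\mid c)/N$ and
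$\rho'=t/2p$, and suppress an error of $O(\log N)$ in $t$.

In a round of the first kind, $p$ is the least prime with $3p\ge N$, so
$3p=(1+o(1))N$. Part (b) gives $t\ge\min\{1.9p,\,C(z\mid c)/(3/2-\alpha_0)\}$.
Hence $\rho'\ge\min\{0.95,(1+\alpha_1)\rho\}$ for an absolute $\alpha_1>0$.

In a round of the second kind, $p=\lceil N/3\rceil$. Part (a) gives
$t\ge\frac23C(z\mid c)$ and
$t\ge\min\{(C(z\mid c)+p)/2,\ C(z\mid c)-p/2\}$. Hence $\rho'\ge\rho$ always,
and $1-\rho'\le\frac34(1-\rho)$ when $\rho\ge2/3$.

Apply $\lceil\log_{1+\alpha_1}H\rceil$ rounds of the first kind and then
$\lceil\log_{4/3}H\rceil$ rounds of the second kind, each time to all current
strings. Some resulting string has rate at least $\min\{1-1/H,H\rho\}$. The
suppressed errors merely add up, since each lower bound on $t$ is a
nondecreasing function of $C(z\mid c)$ with slope at most one. Each round
doubles the number of strings and multiplies their length by a factor between
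$2/3$ and $3/4$. A large $\beta$ gives the stated bounds and keeps every
intermediate length large enough for these estimates.
\end{proof}

Next we merge the rows along a curve, following Dvir and Wigderson \cite{DW}.
The first half of the proof is the argument of Dvir, Kopparty, Saraf, and Sudan
\cite{DKSS}. The random projection in the second half is a familiar device for
Kakeya problems; see \cite{GR}. A \emph{curve} is a polynomial map
$\F_q\to\F_q^r$.

\begin{named}{Merger Lemma}
For all constants $\nu\ge2$ and $\zeta,\eta\in(0,1)$ there is a power of two
$q\ge\nu$ with the following property. If a curve $\Phi$ of degree below $\nu$
passes through $u\in\F_q^r$, then for every $c$, all but an $\eta$ fraction of
$s\in\F_q$ satisfy $C(\Phi(s)\mid c)\ge(1-\zeta)C(u\mid c)-O(\log r)$.
\end{named}

\begin{proof}
Choose $q$ with $\eta q/2\nu\ge q^{1-\zeta}$. For $T\subseteq\F_q^r$, let
$\overline T$ be the union of all curves of degree below $\nu$ that send at
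least $\eta q$ parameter values into $T$. We claim that
\begin{equation}\label{eq:kakeya}
|T|\ge(|\overline T|/q)^{1-\zeta}.
\end{equation}

Suppose first that $|\overline T|\ge q^r/2$. Let $M$ be large and even, and let
$d$ be the largest integer below $\eta qM/2\nu$. If
$|T|\binom{M+r-1}r<\binom{d+r}r$, then some nonzero polynomial $P$ of degree at
most $d$ vanishes with multiplicity $M$ on $T$. Each Hasse derivative of $P$ of
order below $M/2$ vanishes with multiplicity at least $M/2$ on $T$. Its
restriction to one of our curves has at least $\eta qM/2>\nu d$ zeros, counted
with multiplicity, and so is zero. Thus $P$ has multiplicity at least $M/2$ on
$\overline T$. But the multiplicities of $P$ on $\F_q^r$ sum to at most
$dq^{r-1}$ \cite[Section~2]{DKSS}, which is less than $q^rM/4$, a contradiction.
Letting $M$ grow, we get $|T|\ge(\eta q/2\nu)^r\ge q^{(1-\zeta)r}$.

For any nonempty $\overline T$, choose $r'$ with
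$q^{r'}\le|\overline T|<q^{r'+1}$. A random linear map $\psi$ into $\F_q^{r'}$
has on average at most $2|\overline T|^2/q^{r'}$ colliding ordered pairs in
$\overline T$, including the diagonal. By Cauchy--Schwarz, some $\psi$ has
$|\psi(\overline T)|\ge q^{r'}/2$. Since
$\psi(\overline T)\subseteq\overline{\psi(T)}$, the first case gives
$|T|\ge|\psi(T)|\ge q^{(1-\zeta)r'}$. This proves \eqref{eq:kakeya}.

Now let $t$ be least such that $C(\Phi(s)\mid c)\le t$ for at least $\eta q$
values of $s$, and let $T$ consist of the points of complexity at most $t$. The
set $\overline T$ is enumerable and contains $u$. So \eqref{eq:kakeya} and (F2)
give $(1-\zeta)C(u\mid c)\le t+O(\log r)$.
\end{proof}

Repeated extraction turns these two lemmas into the condenser that we will use.

\begin{named}{Constant Seed Lemma}
For each integer $G\ge2$ there is a polynomial-time function
$\phi_G(z,m,s)\in\zo^m$, defined for $0\le m\le N=|z|$, whose seed $s$ has
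constant length and which has the following property. Let $h=C(z\mid c)$ and
$h'=C(z\mid\phi_G(z,m,s),c)$. For at least half of the seeds,
\begin{itemize}
\item[(i)] $h'\le\max\{h-m,0\}+N/G$, and
\item[(ii)] $h'\le h/G+O(\log N)$, provided that $m\ge N/G$ and
$h\le N/(16G^2)$.
\end{itemize}
\end{named}

\begin{proof}
Apply the Row Lemma with $H=8G^2$. Take $q$ from the Merger Lemma with
$\nu=H^\beta$, $\zeta=1/H$ and $\eta=1/(2H^\beta)$. Pad the rows to vectors over
$\F_q$; they now have $m_0\le2N/H$ bits. Interpolate a curve through them, and
evaluate it at $H^\beta$ independent random points to get blocks
$\chi_1,\chi_2,\dots$. The output is the first $m$ bits of their concatenation.

Put $h_i=C(z\mid\chi_1,\dots,\chi_i,c)$. Apply both lemmas with the earlier
blocks added to the context. By (F1) and a union bound, with probability at
least $1/2$ every block satisfies
\[
h_{i+1}\le h_i-m_0\min\{1-2/H,\ Hh_i/2N\}+O(\log N).
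\]
The output contains $j$ whole blocks, where $m-m_0\le jm_0\le N$, and
$h'\le h_j+O(\log N)$.

For (i), either some $h_i$ with $i\le j$ is at most $2N/H$, or each of the $j$
blocks removes $(1-2/H)m_0-O(\log N)$ bits. In both cases
$h'\le\max\{h-m,0\}+4N/H+O(\log N)$, which suffices.

For (ii), every $h_i$ is at most $N/H$, so the second term attains the minimum.
Since $jm_0\ge N/2G$, we get
$h'\le h\exp(-Hjm_0/2N)+O(\log N)\le he^{-2G}+O(\log N)$.
\end{proof}

\section{Compression with few guesses}\label{sec:compress}

Suppose we know that a string has complexity about $\kappa$, and we wish to
shorten it to about $\kappa$ bits without losing information. We first show that
this needs no randomness at all if we also hold a string that is nearly
incompressible given the first. The size parameter in this section is $w$.

\begin{named}{Weak Seed Lemma}
There are an absolute constant $B$ and a polynomial-time algorithm with the
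following property. Suppose that the integers $\kappa,\ell,J\ge1$ and
$\lambda\ge\log^3w$ and the strings $v,u,c$ satisfy
\[
|v|\le\kappa+2^J\ell,\qquad|C(v\mid c)-\kappa|\le\ell,\qquad
BJ\lambda\le|u|\le\ell,\qquad\dfc(u\mid v,c)\le\lambda.
\]
From $v$, $u$ and these integers, the algorithm computes $v'$ with
$|v'|\le\kappa+B\ell$ and $C(v\mid v',u,c)=O(J\log w)$.
\end{named}

\begin{proof}
Start with $z=v$. While $\Delta=|z|-\kappa$ exceeds $B\ell$, we perform a round
that at least halves $\Delta$. We maintain that after $j$ rounds
$C(v\mid z,u,c)=O(j\log w)$. There are at most $J$ rounds, and we output the
final $z$.

Each round uses one extractor and one lossless graph from
Theorem~\ref{thm:guv}, with $\eta=2^{-2\lambda}$ and $\alpha=1/100$. For a large
absolute $B\ge24$, each needs a seed of at most $B\lambda/2$ bits. We take the
seeds to be consecutive segments of $u$. Everything computed before a segment is
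used is a function of $v$, the earlier segments, and $O(\log w)$ further bits.
By (F3), the segment has deficiency at most $\lambda+O(\log w)$ given all of
this and $c$. So no segment is bad in the sense of the Hashing Lemma or the
Extractor Lemma.

Every string or pair that we compute has complexity at most $\kappa+3\ell$ given
$c$. The invariant gives $C(z\mid c)\ge\kappa-3\ell$, so
$\dfc(z\mid c)\le2\Delta$. Split $z$ at scale $2\Delta$. Use the
$(16\Delta,\eta)$-extractor to obtain $e\in\zo^{8\Delta}$ from $z_2$, and let
$y$ be the fold of $z$ along $e$. The Extractor Lemma gives
$\dfc(e\mid z_1,c)\le2\lambda$, and the Folding Lemma then gives
$\dfc(y\mid c)\le3\lambda\le\ell$. The last bound is trivial if $y$ is empty.
By (F1),
\[
C(z_2\mid y,c)\le h:=\kappa-|y|+5\ell=|z_2|-\Delta+5\ell.
\]
In particular $h+1\le|z_2|\le20\Delta$. Hash $z_2$ with the
$(2^{h+1},\eta)$-lossless graph, and let the new $z$ be $y$ followed by the hash
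value. Its length is at most
\[
|y|+h+\Delta/5+2\ell=\kappa+\Delta/5+7\ell\le\kappa+\Delta/2.
\]
By the Hashing Lemma, the new $z$, together with $u$, $c$ and $O(\log w)$ bits,
yields $z_2$, then $e$, and then the old $z$.
\end{proof}

To apply this lemma we must divide the information in a string into a long part
and a short part, in such a way that the short part is still unpredictable given
the long part. We search for such a division in steps. Each step needs a
constant-length seed and a four-way guess, and it makes progress by a factor
that we are free to make as large a constant as we like. The guesses therefore
cost very little compared with the progress.

\begin{named}{Compression Theorem}
There is an absolute constant $A\ge8$ such that for every $0<\eps<1$ there are a
constant $C_\eps$ and a polynomial-time function $X$ with the following
property. Let $w$ be large, $|z|\le w$, and $|C(z\mid c)-\kappa|\le\log^8w$. For
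at least a $w^{-\eps}$ fraction of the strings $\sigma$ of length
$\lceil C_\eps\log w\rceil$, the output $z'=X(z,\kappa,w,\sigma)$ satisfies
\[
|z'|\le\kappa+\log^Aw\qquad\text{and}\qquad C(z\mid z',c)\le\log^Aw.
\]
\end{named}

\begin{proof}
Put
\[
L=\lceil\log w\rceil,\qquad a=L^{\beta+8},\qquad\mu=aL^2,\qquad A=\beta+12.
\]
If $\kappa<2\mu$, output the empty string. Otherwise choose an integer $G\ge16$
with $(G/4)^{\eps/4}\ge16$, and let $D=16G^2$. A small constant $\theta$,
depending only on $G$ and $\eps$, will be fixed at the end. We require that
\[
F:=\bigl(4B\sqrt{120D\theta}\bigr)^{-1}\ge2.
\]

We describe $X$ as a randomized algorithm that reads its coins from $\sigma$.
Whenever the right action depends on a complexity, the algorithm guesses. A run
is \emph{correct} if all its guesses are right and each of its random seeds
satisfies the conclusion of the lemma invoked for it. The algorithm aborts if it
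runs out of coins, meets illegal parameters, or produces a string longer than
$w^2$. The estimates below show that no correct run aborts.

The \emph{state} is either a string $z$, initially the input, or a pair $(g,b)$.
Along a correct run we maintain that
\begin{equation}\label{eq:inv}
\text{the complexity of the state given $c$ is within $\mu/2$ of $\kappa$.}
\end{equation}
The upper bound holds for everything we compute, since it is a function of the
input and $O(\log w)$ further bits. We verify the lower bound below by adding up
the losses. As long as $\Delta=|z|-\kappa$ exceeds $\mu L$, the algorithm runs
an \emph{epoch} of three steps. Note that $\mu\le\theta\Delta$ for large $w$.

\medskip\noindent\emph{Step 1: set aside almost everything.}
By \eqref{eq:inv}, $\dfc(z\mid c)\le2\Delta$. Split $z$ at scale $2\Delta$, and
put $G'=\lceil20/\theta\rceil$. Draw a seed $s$, and let $y$ be the fold of $z$
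along $e=\phi_{G'}(z_2,8\Delta,s)$. Part (i) of the Constant Seed Lemma and (F1)
give $\dfc(e\mid z_1,c)\le\theta\Delta+O(\log w)$. By the Folding Lemma,
$\dfc(y\mid c)\le\theta\Delta+O(\log w)$, and so
\[
C(z_2\mid y,c)\le\kappa-|y|+2\theta\Delta.
\]
The number $\kappa-|y|=|z_2|-\Delta$ is either $19\Delta$ or $\kappa$, so it is
at least $2\mu$. Draw another seed $s'$ and set
\[
g=y\,\phi_{G'}(z_2,\ \kappa-|y|-2\mu,\ s'),\qquad b=z_2.
\]
The new state $(g,b)$ has lost only $O(\log w)$ bits of complexity. From now on
we write $N=|b|$ and $h=C(b\mid g,c)$ for the current values. Part (i) gives
$h\le6\theta\Delta$. Since $|g|=\kappa-2\mu$, the invariant gives $h\ge a$. Also
$\Delta\le N\le20\Delta$.

\medskip\noindent\emph{Step 2: make the remainder dense.}
Repeatedly draw a seed $s$, put $b'=\phi_G(b,\lceil N/G\rceil,s)$, and guess one
of four moves. The right move is the first whose condition holds.
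\begin{itemize}
\item \emph{Dense exit}, if $h\ge N/D$. Go to Step~3.
\item \emph{Small exit}, if $h\le3a$. Using a fresh seed, hash $b$ with the
$(2^{3a+1},1/8)$-lossless graph of Theorem~\ref{thm:guv} for $\alpha=1$. Replace
$b$ by the hash value, padded to $7a$ bits, and go to Step~3.
\item \emph{Append}, if $C(b\mid gb',c)\ge a$. Replace $g$ by $gb'$.
\item \emph{Replace}, in the remaining case. Replace $b$ by $b'$.
\end{itemize}
Call the last two moves \emph{iterations}. In an append, part (ii) of the
Constant Seed Lemma shows that the new $h$ lies between $a$ and $2h/G$, while
$N$ is unchanged. In a replacement, the new $N$ is at most $2N/G$. The new $h$
is then at least $h-a-O(\log w)\ge a$ and at most $2h$. Thus each iteration
preserves $h\ge a$, costs the state at most $2a$ bits of complexity, and divides
$Nh$ by at least $G/4$. After $t$ iterations,
\begin{equation}\label{eq:pot}
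Nh\le120\,\theta\Delta^2(G/4)^{-t},\qquad N\ge\Delta G^{-t},\qquad
|g|\le\kappa+20\Delta t.
\end{equation}
By the Hashing Lemma, a small exit loses $O(\log w)$ bits and leaves
$h\ge a/2=N/14$. So after either exit we have $h\ge N/D$ and $N\ge a/2$.

\medskip\noindent\emph{Step 3: use the remainder as a seed.}
Put
\[
J=\lceil\log(2+20\Delta t/N)\rceil,\qquad H=\max\{D,2BJ\},\qquad\ell=N+\mu.
\]
Both $J$ and $H$ are $O(L)$. Apply the Row Lemma to $b$ in the context $(g,c)$.
The rows have length $m$ with $m/H\ge N/H^{\beta+1}=\Omega(L^7)$. Since
$Hh/N\ge1$, some row $u$ has $\dfc(u\mid g,c)\le\lambda:=\lfloor2m/H\rfloor$.
Guess such a row. We have $BJ\lambda\le m\le\ell$. Also $|g|\le\kappa+2^J\ell$
by \eqref{eq:pot}, and $|C(g\mid c)-\kappa|\le\ell$ by \eqref{eq:inv}. The Weak
Seed Lemma therefore turns $g$ into a string $g'$. The epoch ends with the new
state $z=g'b$, which satisfies
\[
|z|\le\kappa+2B(N+\mu).
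\]
The row $u$ is computable from $b$ and $O(\log w)$ bits, so this step loses only
$O(L^2)$ bits of complexity.

\medskip\noindent\emph{Counting the moves.}
If $N\le\mu$ in Step~3, then $|z|\le\kappa+\mu L$ and the algorithm halts. Hence
each epoch except the last has $N>\mu>7a$ and took the dense exit. By
\eqref{eq:pot}, the value of $\Delta$ in the next epoch is at most
\[
4BN\le4B\sqrt{DNh}\le\Delta\,(G/4)^{-t/2}/F.
\]
At every moment of Step~2, \eqref{eq:pot} also gives $(G/4)^{t/2}\le\Delta$. The
first value of $\Delta$ is at most $w$. Thus, whenever a correct run has begun
$I$ epochs and made $T$ iterations in all,
\begin{equation}\label{eq:count}
F^{I-1}(G/4)^{T/2}\le w.
\end{equation}
In particular $T\le L$ and $I\le L+1$. The state has lost at most
$2aL+O(L^3)$ bits so far, and it began within $a$ of $\kappa$. This proves
\eqref{eq:inv} by induction along the run. The final state $z'$ has
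$|z'|\le\kappa+\mu L$. By \eqref{eq:inv} and (F1), the input has complexity at
most $\mu$ given $z'$ and $c$. So a correct run has the required output.

\medskip\noindent\emph{Counting the coins.}
Condition on a correct past. The two seeds of Step~1 are good with probability
at least $1/4$. Each iteration, and each exit, is correct with probability at
least $1/8$. The row is right with probability at least $1/(2H^\beta)$. After a
dense exit, \eqref{eq:pot} gives $J\le\lceil\log(2+20tG^t)\rceil$, so
$64H^\beta\le K2^t$ for a constant $K$ that depends on $G$ but not on $\theta$.
A small exit occurs at most once, and then $H^\beta=O(L^\beta)$. Along any
correct run, the product of these lower bounds is therefore
\[
\Omega\bigl(K^{-I}16^{-T}L^{-\beta}\bigr).
\]
Now fix $\theta$ so small that $F^{\eps/2}\ge K$. By \eqref{eq:count} and the
choice of $G$, we have $K^{I-1}16^T\le w^{\eps/2}$. So the product is at least
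$w^{-\eps}$ for large $w$. By induction from the leaves of the tree of coin
tosses, the run is correct with at least this probability.

Finally, an epoch with a dense exit uses $O(t+1)$ coins, and a small exit adds
$O(L)$. A correct run thus uses $O(L)$ coins, which determines $C_\eps$. Every
move consumes a coin, so every run takes polynomial time.
\end{proof}

\section{Explicit online matching}\label{sec:eom}

We now return to graphs. The first one shortens strings to within a
polylogarithmic number of bits of the target length. Its proof contains the
sharing of seeds that saves a power of $n$.

\begin{named}{Expander Lemma}
There is an absolute constant $\gamma>0$ such that, for all large $n$ and all
$1\le k\le n$, there is an explicit bipartite graph in which
\begin{itemize}
\item the left vertices are the strings of length $n$,
\item the right vertices are the strings of length
$k+\lceil\log^{A+1}n\rceil$,
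\item the left degree is at most $n^{2-\gamma/2}$, and
\item every set of $2^k$ left vertices has at least $2^{k-1}$ neighbors.
\end{itemize}
\end{named}

\begin{proof}
Let $w=\lceil n^\gamma\rceil$, with $\gamma\le1/2$ to be fixed below. Put
$a=\lceil\log n\rceil^7$ and $\lambda=\lceil\log n\rceil^2$. Pad $x\in\zo^n$
with zeros and cut it into blocks $x_1,\dots,x_r$ of length $w$. Write
$v_i=x_1\cdots x_i$ for $0\le i\le r$. We use three lossless graphs.
\begin{itemize}
\item $\Gamma_0$ is the $(2^{4a+1},\eta_0)$-lossless graph of
Theorem~\ref{thm:guv} on $n$-bit inputs, with $\alpha=20/\gamma$ and
$w^{-1/3}/2<\eta_0\le w^{-1/3}$. Its output is padded to length $\Theta(a)$, and
at least $a$.
\item $\Gamma_1$ is the $(2^{h_1+1},1/8)$-lossless graph of
Theorem~\ref{thm:guv} on inputs of length $\min\{k+a+w,20w\}$, with $\alpha=1$
and $h_1=\lceil\log^An\rceil$.
\item $\Lambda$ is the graph of Theorem~\ref{thm:crvw} with $N=3n$, $m=k+a$ and
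$\eta=2^{-\lambda}$. Its seed has $O(\log^6n)$ bits, so it is
$(2^{k+\lambda+1},2^{-\lambda})$-lossless. We apply it to $v_i$ padded by
$10\cdots0$.
\end{itemize}
For a string $u$, let $R(u,s')$ be the output of the
$(\lfloor a/2\rfloor,1/4)$-extractor, truncated to the seed length of $\Lambda$.
The seed $s'$ has $O(\log|u|)$ bits.

\medskip\noindent\emph{The neighbors of $x$.}
Let $d$ be the larger of $\lceil\log n\rceil$ and the seed length of
$\Gamma_0$. For $s\in\zo^d$, let $\tau=\Gamma_0(x,s)$, where $\Gamma_0$ reads as
much of $s$ as it needs. For every $s$ and $i$ we give $x$ the following
neighbors.
\begin{itemize}
\item \emph{Type 0:} the string $\tau$.
\item \emph{Type 1:} the triples $(i,\tau,\Lambda(v_i,R(\tau,s')))$, one for
each seed $s'$.
\item \emph{Type 2,} for $i<r$: read disjoint segments $s_1,s_2,\sigma,s_3$ from
the same string $s$. Put
\[
z=\Lambda(v_i,R(x_{i+1},s_1))\,x_{i+1}.
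\]
Split $z$ at scale $2w$. Extract $e$ from $z_2$ with the $(16w,1/4)$-extractor
and the seed $s_2$, and let $y$ be the fold of $z$ along $e$. Using the
Compression Theorem with $\eps=1/4$, put
\[
b=X(z_2,\ k-|y|,\ 20w,\ \sigma),\qquad\tau'=\Gamma_1(z_2,s_3).
\]
The neighbor is $(i,s,\tau,y,b,\tau')$. We omit it if $|y|+|b|>k+h_1$.
\end{itemize}
For large $n$, the four segments have total length at most $C^*\log w$, where
$C^*\ge1$ is an absolute constant independent of $\gamma$. We fix
$\gamma=1/(2C^*)$, so that they fit inside $s$.

Each neighbor, together with its type and the lengths of its fields, occupies at
most $k+O(\log^An)$ bits. So we can encode neighbors injectively at the stated
length. By Theorem~\ref{thm:guv},
\[
2^d\le n^{(1+\gamma/3)(1+\gamma/20)+o(1)}\le n^{1+2\gamma/5+o(1)}.
\]
There are $O(n^{1-\gamma})$ values of $i$, and $\poly(a)$ seeds $s'$ in type~1.
The degree is therefore at most $n^{2-3\gamma/5+o(1)}\le n^{2-\gamma/2}$.

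\medskip\noindent\emph{A decoder.}
Fix a set $S$ of $2^k$ left vertices, encoded as a sorted list. We define a map
$\Pi$ from right vertices to left vertices using the maps of the Hashing Lemma.
On type~0, decode $\tau$ in the context $S$. On type~1, decode the
$\Lambda$-value in the context $S$ to get $v_i$, and then decode $\tau$ in the
context $(v_i,S)$. On type~2, decode $\tau'$ in the context $(b,y,S)$ to get
$z_2$, and undo the fold to get $z$. Then decode the $\Lambda$-value in the
context $S$ to get $v_i$, and hence $v_{i+1}$. Finally decode $\tau$ in the
context $(v_{i+1},S)$. Where these instructions make no sense, $\Pi$ is
arbitrary.

Every $x\in S$ has $C(x\mid S)\le k+O(1)$, and at least half of them have
$C(x\mid S)\ge k-1$. We show that each $x$ of the latter kind is the image under
$\Pi$ of one of its neighbors. Since $\Pi$ is a function, this proves the lemma.
If $k\le3a$, then a neighbor of type~0 works. So assume $k>3a$, and put
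$f(i)=C(x\mid v_i,S)$. Then $f(0)\ge a$ and $f(r)<a$.

We will use the following observation twice. Suppose that
$C(u\mid v_i,S)\ge a-O(\log n)$. By the Extractor Lemma, at least half of the
seeds $s'$ give $\dfc(R(u,s')\mid v_i,S)\le2$. The padded $v_i$ has complexity
at most $k+\lambda$ given $S$, and its bad seeds for $\Lambda$ have deficiency
at least $\lambda-O(\log n)$. So for these $s'$, the seed $R(u,s')$ is not bad,
and $v_i$ is decoded correctly.

\medskip\noindent\emph{Case 1: $a\le f(i)\le4a$ for some $i$.}
Choose an $s$ that is not bad for $x$ under $\Gamma_0$ in the context $(v_i,S)$.
Then $C(x\mid\tau,v_i,S)=O(\log n)$, so $C(\tau\mid v_i,S)\ge a-O(\log n)$. The
observation with $u=\tau$ gives a neighbor of type~1 that decodes to $x$.

\medskip\noindent\emph{Case 2: there is no such $i$.}
Then some $i$ has $f(i)>4a$ and $f(i+1)<a$, and so $C(x_{i+1}\mid v_i,S)\ge a$.
Choose $s$ at random. By the observation, with probability at least $1/2$ the
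segment $s_1$ makes $v_i$ decodable, and then $C(v_i\mid z,S)=O(\log n)$. It
follows that
\[
k-a-O(\log n)\le C(z\mid S)\le k+O(\log n).
\]
As $|z|=k+a+w$, we have $\dfc(z\mid S)\le2w$. By the Extractor and Folding
Lemmas, at least half of the values of $s_2$ give $\dfc(y\mid S)=O(\log n)$. For
these, (F1) gives
\[
\bigl|C(z_2\mid y,S)-(k-|y|)\bigr|\le2a\le\log^8(20w).
\]
By the Compression Theorem in the context $(y,S)$, at least a $(20w)^{-1/4}$
fraction of the values of $\sigma$ give $|y|+|b|\le k+h_1$ and
$C(z_2\mid b,y,S)\le h_1$. At least half of the values of $s_3$ then let $\Pi$
recover $z_2$.

Thus $\Pi$ recovers $v_{i+1}$ for at least a $(20w)^{-1/4}/8$ fraction of all
$s$. The context $(v_{i+1},S)$ does not depend on $s$, and $f(i+1)<a$. So the
last decoding, that of $\tau$, fails on a fixed set of seeds of density at most
$4w^{-1/3}$. For large $n$ this is less than $(20w)^{-1/4}/8$. Hence some $s$
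passes both tests, and its neighbor of type~2 decodes to $x$.
\end{proof}

It remains to remove the polylogarithmic excess and to treat all input lengths
at once, as Teutsch \cite{Teu} observed is necessary for constant overhead.

\begin{named}{Disperser Lemma}
There are absolute constants $\delta>0$ and $c_1$ such that, for every $k\ge0$,
there is an explicit bipartite graph in which
\begin{itemize}
\item the left vertices are all binary strings,
\item the right vertices are the strings of length $k+c_1$,
\item each left vertex $x$ has degree $O(|x|^{2-\delta})$, and
\item every set of $2^k$ left vertices has at least $2^{k+2}$ neighbors.
\end{itemize}
The construction and the hidden constant are uniform in $k$.
\end{named}

\begin{proof}
Fix a large constant $j_0$. The \emph{class} of $x$ is the least $j\ge j_0$ with
$|x|<2^j$. Pad the strings of class $j$ by $10\cdots0$ to length $n=2^j$, and
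put $k_j=k-\lceil2\log j\rceil$. If $k\le j$, join every string of class $j$ to
$2^{k+2}\le4n$ fixed right vertices. If $k_j>n$, give it no neighbors. Otherwise
$1\le k_j\le n$, and we obtain its neighbors in four stages.
\begin{enumerate}
\item Take all its neighbors in the Expander Lemma for $n$ and $k_j$.
\item Append all strings of length $k-k_j+1$.
\item Take all neighbors in the graph of Theorem~\ref{thm:crvw} with $m=k$ and
$\eta=1/2$. Here $N-m=\poly(\log n)$, so the seed length is
$d=O((\log\log n)^3)$.
\item Append all strings of length $c_1=\lceil\log(32c_0)\rceil$.
\end{enumerate}
The degree is $n^{2-\gamma/2+o(1)}$, so we may take $\delta=\gamma/3$.

Let $S$ have $2^k$ elements. Since $\sum_{j\ge j_0}j^{-2}<1$, some class $j$
contains at least $2^k/j^2\ge2^{k_j}$ of them. In particular $k_j\le n$. If
$k\le j$ we are done. Otherwise these strings reach at least $2^{k_j-1}$
vertices in stage~1 and at least $2^k$ in stage~2. The graph of stage~3 is
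lossless up to $K=2^{k-d-1}/c_0$, and $1\le K\le2^k$ because $k>\log n$. Any
$\lfloor K\rfloor$ of our vertices therefore have at least
$2^dK/4=2^k/(8c_0)$ neighbors. Stage~4 raises this number to at least $2^{k+2}$.
\end{proof}

The following definition, and the cascade of greedy matchings in the next proof,
are taken from \cite{BMVZ}, which builds on \cite{MRS}.

\begin{definition}
Suppose that \emph{requests} $(x,k)$ arrive one at a time, with at most $2^k$
requests for each value of $k$. A graph on binary strings has \emph{online
matching with constant overhead} if an algorithm can answer each request, upon
arrival, with a neighbor of $x$ of length at most $k+O(1)$, never giving the same
right vertex to two different strings.
\end{definition}

\begin{named}{Explicit Online Matching Theorem}
There is an explicit bipartite graph whose left vertices are all binary strings,
in which $x$ has degree $O(|x|^{3-\delta})$, and which has online matching with
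constant overhead.
\end{named}

\begin{proof}
Call the graph of the Disperser Lemma with parameter $k$ \emph{level $k$}. Join
$x$ to $0x$, and to $1p$ for every neighbor $p$ of $x$ at a level $k<|x|$. This
graph is explicit and has the stated degree.

Answer a request $(x,k)$ with $0x$ if $k\ge|x|$. Otherwise offer $x$ to level
$k$. If $x$ already owns a vertex there, use it again. If not, give $x$ an unused
neighbor at that level. If there is none, level $k$ \emph{rejects} $x$, and we
offer $x$ to level $k-1$ in the same way.

We claim that level $k$ always rejects fewer than $2^k$ distinct strings.
Consider the first moment at which this fails for some $k$. By then level $k$
has been offered at most $2^k+2^{k+1}$ distinct strings, namely its own requests
and those rejected by level $k+1$. So fewer than $2^{k+2}$ of its vertices are
in use. But the $2^k$ rejected strings have at least $2^{k+2}$ neighbors, and
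all of these are in use. This contradiction proves the claim. In particular
level $0$ rejects nothing, so every request $(x,k)$ receives an answer of length
at most $k+c_1+1$.
\end{proof}

Our main result follows. A single list serves for all conditions at once.

\begin{corollary}\label{cor:main}
There is an absolute constant $\delta>0$ such that, for every standard machine
$U$, some polynomial-time function maps each string $x$ to a list of
$O(|x|^{3-\delta})$ strings containing a description of $x$ of length at most
$C(x)+O(1)$. More generally, for every $y$ the same list contains a string $p$
with $U(p,y)=x$ and $|p|\le C(x\mid y)+O(1)$.
\end{corollary}

\begin{proof}
On input $(p,y)$, let the machine $V$ run all the computations $U(q,y)$ in
parallel. Whenever one of them halts with an output $x$, the machine sends the
request $(x,|q|)$ to the matching algorithm. If $p$ is ever assigned to a string,
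$V$ prints that string. At most $2^k$ requests have second component $k$, so all
requests are answered. Hence, for each $y$, some neighbor $p$ of $x$ has
$V(p,y)=x$ and $|p|\le C(x\mid y)+O(1)$. Our list consists of the translations,
from $V$ to $U$, of all the neighbors of $x$.
\end{proof}

Teutsch \cite{Teu} derived a polynomial-time form of Muchnik's theorem with
coefficient $7+\eps$ in item (iii) below. His derivation now gives a coefficient
below $3$. Here $C^t$ denotes complexity with time bound $t$, and we assume that
$U$ simulates other machines with polynomial slowdown.

\begin{corollary}
For all strings $x$ and $y$ there is a string $p$ such that
\begin{itemize}
\item[(i)] $C(x\mid p,y)=O(1)$,
\item[(ii)] $|p|=C(x\mid y)$, and
\item[(iii)] $C^{\poly(|x|)}(p\mid x)\le(3-\delta)\log(|x|+1)+O(1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take the description of $x$ given $y$ supplied by Corollary~\ref{cor:main}, and
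delete its last $O(1)$ bits so as to leave exactly $C(x\mid y)$ bits. The deleted
bits give (i). Its position in the list and the number of deleted bits give (iii).
\end{proof}

\section{How far from quadratic?}

In view of Theorem~\ref{thm:prior}, the best possible result would be a
polynomial-time list of size $O(n^2)$. We have neither proved nor refuted that
such a list exists. The best exponent attainable in polynomial time is now known
to be at least $2$ and strictly less than $3$.

Our saving below $3$ is small. The proof gives $\delta=1/(6C^*)$, where
$C^*\log w$ is the number of random bits spent on a window of length $w$. The
constant $C^*$ depends on the incidence exponent $\alpha_0$ and on several nested
choices in Section~\ref{sec:compress}. We have not tried to compute it.

The proof of the Explicit Online Matching Theorem shows that a Disperser Lemma
with degree $O(|x|)$ would give the quadratic list. In our construction the seed
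$s$ alone already takes at least $n$ values. To approach linear degree along
these lines, one would have to eliminate almost all of the $n/w$ guesses for the
position of the window. That calls for $w=n^{1-o(1)}$, and hence for a version
of the Compression Theorem that uses only $(1+o(1))\log w$ random bits. We leave
this as an open problem.

\end{document}
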